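\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\extr}{\operatorname{extr}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\osc}[2]{\omega(#1/#2)}

\title{A lexicographic proof of the Dobrushin formula on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
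\keywords{Dobrushin's ergodicity coefficient, Hopf oscillation, order unit,
lexicographic order, consensus operator}
\subjclass[2020]{Primary 47B60; Secondary 46A22, 46A55, 47H09}

\begin{document}

\begin{abstract}
Gaubert and Qu expressed the contraction rate of a linear map in Hopf's
oscillation seminorm as a supremum over pairs of disjoint extreme points of an
abstract simplex. We give a short proof of their theorem, in full generality,
starting from the definitions. For any lexicographic order, the simplex has a
greatest and a least element, and these two elements are automatically extreme
and disjoint. The proof needs no duality theorem, no compactness and no
Krein--Milman theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: from stochastic matrices to operators on cones}
A stochastic matrix $A$ of order $n\geq 2$ shrinks the diameter
$\max_i x_i-\min_i x_i$ of every vector $x\in\R^n$. The best contraction
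factor is Dobrushin's ergodicity coefficient~\cite{Dob56},
\begin{equation}\label{e-classical}
\frac12\max_{i\neq j}\sum_{k}|A_{ik}-A_{jk}|
=1-\min_{i\neq j}\sum_k\min(A_{ik},A_{jk}).
\end{equation}
Thus it is enough to test $A$ on pairs of distinct Dirac masses.

In a space ordered by a cone with an interior point $\unit$, the part of the
diameter is played by {\em Hopf's oscillation}~\cite{Hop63},
\[
\osc{x}{\unit}=\inf\{\beta-\alpha:\ \alpha\unit\leq x\leq\beta\unit\},
\]
and the part of the probability measures by the {\em simplex} $\cP(\unit)$ of
positive linear forms equal to $1$ at $\unit$. Contraction rates of maps acting
on such simplices were expressed in terms of extreme points by
Ruskai~\cite{Rus94} for density matrices, and by Reeb, Kastoryano and
Wolf~\cite[Prop.~12]{RKW11} for finite dimensional cones. See also
Mukhamedov~\cite{Muk13} for ordered Banach spaces with a base. Gaubert and
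Qu~\cite{GQ13,GQ15} obtained the formula for the oscillation, in any dimension,
and showed that only {\em disjoint} pairs of extreme points matter.

\subsection{Main result}
The purpose of this note is to give a simpler proof of their theorem. For
$i=1,2$, let $\cX_i$ be a nonzero real normed space, ordered by a closed,
convex, pointed cone with an interior point $\unit_i$.

\begin{theo}[{Gaubert and Qu~\cite[Theorem~1.1]{GQ13}}]\label{th-main}
Every bounded linear map $T:\cX_1\to\cX_2$ with $T(\unit_1)\in\R\unit_2$
satisfies
\[
\sup_{\substack{z\in\cX_1\\ \osc{z}{\unit_1}\neq0}}
\frac{\osc{T(z)}{\unit_2}}{\osc{z}{\unit_1}}
=\frac12\sup_{\substack{\nu,\pi\in\extr\cP(\unit_2)\\ \nu\perp\pi}}
\|T^\star(\nu)-T^\star(\pi)\|_T^\star
=\sup_{\substack{\nu,\pi\in\extr\cP(\unit_2)\\ \nu\perp\pi}}
\sup_{x\in[0,\unit_1]}\pair{\nu-\pi}{T(x)}.
\]
\end{theo}

Here $T^\star$ is the adjoint of $T$ and $\extr$ stands for the set of extreme
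points. The dual Thompson norm $\|\cdot\|_T^\star$ and the relation $\perp$ are
defined in Section~\ref{sec-pre}. The first supremum, written $\|T\|_H$ below,
is taken to be $0$ if $\cX_1=\R\unit_1$. In~\cite{GQ13} the spaces are also
assumed complete and the cones normal. We use neither assumption, and prove the
equalities in $[0,+\infty]$.

The proof in~\cite{GQ13}, which is retained in the journal
version~\cite{GQ15}, computes the norm of the adjoint on the dual of a quotient
space, and goes through the extreme points of the dual unit ball (see
Remark~\ref{rem-compare}). We work with one vector $y=T(x)$ at a time. Order
the simplex lexicographically, comparing first the values at $y$. Its greatest
element $\nu$ and its least element $\pi$ realize the oscillation of $y$. They
are extreme and disjoint simply because the order is invariant under
translation. The theorem follows by exchanging two suprema.

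The tools are classical. We construct $\nu$ by M.~Riesz's method of extending a
positive form one dimension at a time~\cite{Rie23}, always choosing the largest
admissible value. It is folklore that lexicographic maxima are extreme points,
and it is known that extreme points can be produced by extension arguments in
place of compactness; see Andenaes~\cite{And70}, Oates~\cite{Oat71},
Lipecki~\cite{Lip78}, and Luschgy and Thomsen~\cite{LT83}. What we add is the
observation that the two ends of {\em one and the same} order are disjoint, and
that this suffices for Theorem~\ref{th-main}. No result of the works just cited
is used in the proof.

Section~\ref{sec-pre} gives the definitions and constructs the pair
$(\nu,\pi)$. Theorem~\ref{th-main} is deduced in Section~\ref{sec-norm}, and
specialized to consensus operators in Section~\ref{sec-consensus}.

\section{Preliminaries}\label{sec-pre}

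\subsection{Oscillation, simplex and disjointness}
Let $\cX\neq\{0\}$ be a real normed space, $\cC\subset\cX$ a closed convex cone
with $\cC\cap(-\cC)=\{0\}$, and $\unit$ an interior point of $\cC$. Write
$x\leq y$ if $y-x\in\cC$, and $[x,y]=\{z:x\leq z\leq y\}$. The interval
$[-\unit,\unit]$ is a neighborhood of $0$, so
\begin{equation}\label{e-unit}
\text{every $x\in\cX$ satisfies $-t\unit\leq x\leq t\unit$ for some $t>0$.}
\end{equation}
In particular $\unit\neq0$, and $t\unit\geq0$ only for $t\geq0$. Hence the
numbers
\[
m(x/\unit)=\sup\{t:\ t\unit\leq x\},\qquad
M(x/\unit)=\inf\{t:\ x\leq t\unit\}
\]
are finite, and $\osc{x}{\unit}=M(x/\unit)-m(x/\unit)\geq0$. As $\cC$ is
closed,
\begin{equation}\label{e-sandwich}
m(x/\unit)\,\unit\leq x\leq M(x/\unit)\,\unit .
\end{equation}
The oscillation is positively homogeneous, is unchanged when a multiple of
$\unit$ is added to $x$, and by~\eqref{e-sandwich} vanishes only on $\R\unit$.

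{\em Thompson's norm} $\|x\|_T=\inf\{t>0:-t\unit\leq x\leq t\unit\}$ has closed
unit ball $[-\unit,\unit]$, so the dual norm of $\mu\in\cX^\star$ is
\[
\|\mu\|_T^\star=\sup_{z\in[-\unit,\unit]}\pair{\mu}{z}.
\]

A linear form on a subspace $V\subset\cX$ is {\em positive} if it is
nonnegative on $V\cap\cC$. For forms on $\cX$, we write $\mu\geq\mu'$ if
$\mu-\mu'$ is positive. The simplex $\cP(\unit)$ consists of the positive forms
$\mu$ on $\cX$ with $\pair{\mu}{\unit}=1$. Such forms are automatically
continuous, since they are bounded by $1$ on $[-\unit,\unit]$.

\begin{defi}[\cite{GQ13}]
Two elements $\nu,\pi$ of $\cP(\unit)$ are {\em disjoint}, in symbols
$\nu\perp\pi$, if $(\nu+\pi)/2$ is the only $\mu\in\cP(\unit)$ satisfying both
$\mu\geq\nu/2$ and $\mu\geq\pi/2$.
\end{defi}

\subsection{The two lexicographic ends of the simplex}
Let $(b_i)_{i<\gamma}$ be an algebraic basis of $\cX$, indexed by an ordinal
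$\gamma$, with $b_0=\unit$. For linear forms $\mu,\mu'$ on $\cX$, write
$\mu\lex\mu'$ if either $\mu=\mu'$, or $\pair{\mu}{b_i}<\pair{\mu'}{b_i}$ at the
first index $i$ where these values differ. This relation is antisymmetric, and
it depends only on the difference $\mu'-\mu$.

\begin{lemma}\label{l-lex}
There exist $\nu,\pi\in\cP(\unit)$ such that
\[
\pi\lex\mu\lex\nu\qquad\text{for all }\mu\in\cP(\unit).
\]
If $\gamma>1$, they satisfy $\pair{\nu}{b_1}=M(b_1/\unit)$ and
$\pair{\pi}{b_1}=m(b_1/\unit)$.
\end{lemma}

\begin{proof}
We define a positive form $\nu$ recursively on the subspaces
$V_i=\operatorname{span}\{b_j:j<i\}$, $1\leq i\leq\gamma$. On $V_1$, put
$\pair{\nu}{t\unit}=t$. If $i$ is a limit ordinal, $V_i$ is the union of the
earlier subspaces and there is nothing to do. To pass from $V_i$ to $V_{i+1}$,
put
\begin{equation}\label{e-greedy}
\pair{\nu}{b_i}=\inf\{\pair{\nu}{v}:\ v\in V_i,\ b_i\leq v\}.
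\end{equation}
By~\eqref{e-unit} there are $u,v\in V_i$ with $u\leq b_i\leq v$, and any such
$u,v$ satisfy $\pair{\nu}{u}\leq\pair{\nu}{v}$. So the infimum is finite, and
$\pair{\nu}{u}\leq\pair{\nu}{b_i}\leq\pair{\nu}{v}$ for all such $u,v$. Every
element of $\cC$ in $V_{i+1}\setminus V_i$ is a positive multiple of one of
these vectors $b_i-u$ or $v-b_i$, so $\nu$ is positive on $V_{i+1}$. In the end
we obtain $\nu\in\cP(\unit)$. For $i=1$, formula~\eqref{e-greedy} is the
definition of $M(b_1/\unit)$.

Suppose that $\mu\in\cP(\unit)$ first differs from $\nu$ at $b_i$. Then
$i\geq1$, and $\pair{\mu}{b_i}\leq\pair{\mu}{v}=\pair{\nu}{v}$ for every $v$
in~\eqref{e-greedy}. Hence $\mu\lex\nu$.

Replacing $b_i$ by $-b_i$ for all $i\geq1$ reverses the order $\lex$ on
$\cP(\unit)$. The same construction then gives $\pi$, with
$\pair{\pi}{b_1}=-M(-b_1/\unit)=m(b_1/\unit)$.
\end{proof}

\begin{prop}\label{p-osc}
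For every $y\in\cX$,
\[
\osc{y}{\unit}=\max_{\nu,\pi\in\cP(\unit)}\pair{\nu-\pi}{y}
=\max_{\substack{\nu,\pi\in\extr\cP(\unit)\\ \nu\perp\pi}}\pair{\nu-\pi}{y}.
\]
\end{prop}

\begin{proof}
By~\eqref{e-sandwich}, $\pair{\nu-\pi}{y}\leq\osc{y}{\unit}$ for all
$\nu,\pi\in\cP(\unit)$. If $y\notin\R\unit$, choose the basis with $b_1=y$;
the pair $(\nu,\pi)$ of Lemma~\ref{l-lex} then gives equality. If
$y\in\R\unit$, both sides vanish and any basis will do. We check that this pair
is extreme and disjoint.

Let $2\nu=\rho+\sigma$ with $\rho,\sigma\in\cP(\unit)$. Since
$\nu-\sigma=\rho-\nu$, the relation $\sigma\lex\nu$ means $\nu\lex\rho$. As
also $\rho\lex\nu$, we get $\rho=\nu=\sigma$. Thus $\nu$ is extreme, and by
symmetry so is $\pi$.

Let $\mu\in\cP(\unit)$ satisfy $\mu\geq\nu/2$ and $\mu\geq\pi/2$. Then
$2\mu-\pi$ and $2\mu-\nu$ belong to $\cP(\unit)$, so $2\mu-\pi\lex\nu$ and
$\pi\lex2\mu-\nu$. That is,
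\[
2\mu\lex\nu+\pi\lex2\mu .
\]
Hence $2\mu=\nu+\pi$, which proves $\nu\perp\pi$.
\end{proof}

\begin{example}
The forms $\nu$ and $\pi$ cannot be chosen independently of each other. Take
$\cX=\R^3$, $\cC=\{(t,a,b):t\geq|a|+|b|\}$ and $\unit=(1,0,0)$, so that
$\cP(\unit)$ is the square $\{1\}\times[-1,1]^2$. The vertices $(1,1,1)$ and
$(1,-1,1)$ realize the oscillation of $y=(0,1,0)$. They are not disjoint,
because the center of the square dominates half of each. For the canonical
basis, Lemma~\ref{l-lex} breaks the ties in opposite directions, and selects
the opposite vertices $(1,1,1)$ and $(1,-1,-1)$.
\end{example}

\section{The contraction rate in Hopf's oscillation}\label{sec-norm}

\begin{proof}[Proof of Theorem~\ref{th-main}]
We first show that
\begin{equation}\label{e-interval}
\|T\|_H=\sup_{x\in[0,\unit_1]}\osc{T(x)}{\unit_2}.
\end{equation}
If $\osc{z}{\unit_1}\neq0$, the vector
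$x=(z-m(z/\unit_1)\unit_1)/\osc{z}{\unit_1}$ lies in $[0,\unit_1]$
by~\eqref{e-sandwich}. Since $T(\unit_1)\in\R\unit_2$, it satisfies
$\osc{T(x)}{\unit_2}=\osc{T(z)}{\unit_2}/\osc{z}{\unit_1}$. This gives the
inequality $\leq$. Conversely, let $x\in[0,\unit_1]$. Either $x\in\R\unit_1$,
and then $\osc{T(x)}{\unit_2}=0$; or $0<\osc{x}{\unit_1}\leq1$, and then
$\osc{T(x)}{\unit_2}\leq\|T\|_H$. This proves~\eqref{e-interval}.

Apply Proposition~\ref{p-osc} to $y=T(x)$ in~\eqref{e-interval}, and exchange
the two suprema:
\[
\|T\|_H=\sup_{\substack{\nu,\pi\in\extr\cP(\unit_2)\\ \nu\perp\pi}}\
\sup_{x\in[0,\unit_1]}\pair{\nu-\pi}{T(x)}.
\]
Finally, $x\mapsto2x-\unit_1$ maps $[0,\unit_1]$ onto $[-\unit_1,\unit_1]$, and
$\pair{\nu-\pi}{T(\unit_1)}=0$ for all $\nu,\pi\in\cP(\unit_2)$. Therefore
\begin{equation}\label{e-half}
\|T^\star(\nu)-T^\star(\pi)\|_T^\star
=2\sup_{x\in[0,\unit_1]}\pair{\nu-\pi}{T(x)},
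\end{equation}
which gives the remaining equality.
\end{proof}

By the first equality of Proposition~\ref{p-osc}, the suprema in the theorem
may also be taken over all pairs $\nu,\pi\in\cP(\unit_2)$.

\begin{rem}\label{rem-compare}
For comparison, the proof of~\cite{GQ13,GQ15} has the following steps.
\begin{enumerate}
\item[(i)] The dual unit ball of Thompson's norm is the convex hull of
$\cP(\unit)\cup-\cP(\unit)$. This is derived from the separation and
Banach--Alaoglu theorems in~\cite{GQ13}, and quoted from the duality between
order unit spaces and base normed spaces in~\cite{GQ15}.
\item[(ii)] The oscillation is identified with a quotient norm on
$\cX/\R\unit$, and the dual of this quotient is computed.
\item[(iii)] An operator and its adjoint have equal norms.
\item[(iv)] The extreme points of the dual unit ball of the quotient are the
differences of disjoint extreme points of $\cP(\unit)$.
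\item[(v)] The norm of the adjoint can be computed on these points, by the
Banach--Alaoglu and Krein--Milman theorems and weak-star lower semicontinuity.
\end{enumerate}
None of these steps occurs above. The only computation common to the two proofs
is the change of variables~\eqref{e-half}. The classification~(iv) has its own
interest, and we neither need nor reprove it.
\end{rem}

\begin{rem}
In finite dimension, Lemma~\ref{l-lex} is an ordinary induction with
$\dim\cX-1$ steps. In general, the axiom of choice is needed for the
well-ordered basis, and no proof can avoid it. Indeed, let $E\neq\{0\}$ be a
normed space, and order $\R\times E$ by the cone $\{(t,v):t\geq\|v\|\}$, with
$\unit=(1,0)$. Then $\cP(\unit)$ is a copy of the unit ball of $E^\star$, and
Theorem~\ref{th-main} for the identity map shows that this ball has an extreme
point. Bell and Fremlin~\cite{BF72} proved that the latter statement, for all
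$E$, implies the axiom of choice.
\end{rem}

The journal version~\cite{GQ15} also includes in its main theorem the
contraction rate of the adjoint on the simplex. Here this comes as a
consequence.

\begin{coro}[Compare with~\cite{RKW11,GQ15}]
Under the assumptions of Theorem~\ref{th-main}, and with the convention
$\sup\emptyset=0$,
\[
\|T\|_H=\sup_{\substack{\nu,\pi\in\cP(\unit_2)\\ \nu\neq\pi}}
\frac{\|T^\star(\nu-\pi)\|_T^\star}{\|\nu-\pi\|_T^\star}.
\]
\end{coro}

\begin{proof}
Since $0<\|\nu-\pi\|_T^\star\leq2$, the inequality $\leq$ follows from
Theorem~\ref{th-main}. By~\eqref{e-sandwich}, every $y\in\cX_2$ differs by a
multiple of $\unit_2$ from an element of
$\frac12\osc{y}{\unit_2}\,[-\unit_2,\unit_2]$. Thus
\[
2\pair{\nu-\pi}{y}\leq\|\nu-\pi\|_T^\star\,\osc{y}{\unit_2}.
\]
Take $y=T(x)$ and the supremum over $x\in[0,\unit_1]$. By~\eqref{e-half}
and~\eqref{e-interval}, this gives the inequality $\geq$.
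\end{proof}

\section{Application to consensus operators}\label{sec-consensus}
A {\em consensus operator} is a bounded linear map $T:\cX\to\cX$ with
$T(\cC)\subset\cC$ and $T(\unit)=\unit$. For such maps the theorem takes the
form of Dobrushin's coefficient.

\begin{coro}[\cite{GQ13,GQ15}]\label{coro-consensus}
Every consensus operator satisfies
\[
\|T\|_H=1-\inf_{\substack{\nu,\pi\in\extr\cP(\unit)\\ \nu\perp\pi}}\
\inf_{x\in[0,\unit]}\big(\pair{\pi}{T(x)}+\pair{\nu}{T(\unit-x)}\big).
\]
\end{coro}

\begin{proof}
Substitute $\pair{\nu}{T(x)}=1-\pair{\nu}{T(\unit-x)}$ in the last term of
Theorem~\ref{th-main}.
\end{proof}

\begin{example}
Let $\cC=\R^n_+$ with $n\geq2$, let $\unit=(1,\dots,1)^\top$, and let $T(x)=Ax$
with $A$ stochastic. The disjoint pairs of extreme points are the pairs of
distinct coordinate forms. If $\nu$ and $\pi$ are the $i$th and $j$th of these,
the inner infimum in Corollary~\ref{coro-consensus} is
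\[
\min_{x\in[0,1]^n}\sum_k\big(A_{jk}x_k+A_{ik}(1-x_k)\big)
=\sum_k\min(A_{ik},A_{jk}),
\]
and we recover~\eqref{e-classical}.
\end{example}

\end{document}
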